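\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{convention}{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wk}{\widetilde\kappa}
\newcommand{\wM}{\widetilde M}
\newcommand{\one}{\mathbf 1}

\title[Mean-field Hegselmann-Krause model with delay]{Mean-field Hegselmann-Krause model with bounded confidence and time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We consider the mean-field Hegselmann-Krause model with a transmission delay and an influence function that may be compactly supported. It is a continuity equation with a delayed non-local velocity field, given by classical or normalized communication weights. Working in Lagrangian variables, we bound the total dissipation by a constant that depends neither on the population nor on the space dimension. The length of the delay and the size of the initial datum are arbitrary. We deduce that every compactly supported solution converges to a finite sum of non-interacting Dirac masses. The delay may vary from one pair of agents to another, but an example on the line shows that convergence can fail if it jumps in time.
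\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the large-time behavior of the following model of opinion formation with delayed communication:
\begin{align}
\partial_t\rho_t+\nabla\cdot(\rho_tu_t)&=0,\label{Eul1}\\
u_t(x)&=\frac{\int_{\R^d}\psi(y-x)(y-x)\dd\rho_{t-\tau}(y)}{\Theta\big(\int_{\R^d}\psi(y-x)\dd\rho_{t-\tau}(y)\big)}.\label{Eul2}
\end{align}
The probability measure $\rho_t$ on $\R^d$ is the distribution of opinions at time $t\geq0$, and $\tau>0$ is the time that an opinion needs to reach the other agents. The \emph{influence function} $\psi$ and the \emph{normalization} $\Theta$ are subject to the following conditions.

\begin{assumption}\label{ass:psi}
The function $\psi:\R^d\to[0,1]$ is even, $\psi(0)=1$, and $\sqrt\psi$ is Lipschitz continuous with constant $L>0$. The function $\Theta:[0,1]\to(0,\infty)$ is Lipschitz continuous, and both $\Theta(m)$ and $m/\Theta(m)$ are nondecreasing in $m$.
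\end{assumption}

We are interested in the \emph{bounded confidence} case \cite{HK}, in which $\psi$ has compact support. Examples are $\psi(x)=(1-|x|)_+^\beta$ with $\beta\geq2$ and, by Glaeser's inequality $|\nabla\psi|^2\leq2\|\nabla^2\psi\|_{L^\infty}\psi$, all even $\psi\in\mathcal C^2_c(\R^d;[0,1])$ with $\psi(0)=1$. The choice $\Theta\equiv1$ gives the classical communication weights. The choices $\Theta(m)=\alpha+m$ and $\Theta(m)=\max\{\alpha,m\}$, with any $\alpha>0$, give normalized weights in the spirit of \cite{MT}. The parameter $\alpha$ keeps \eqref{Eul2} defined for an agent who hears nobody.

We denote by $\eta_t$ the characteristic flow,
\begin{equation}\label{flow}
\frac{\dd\eta_t(x)}{\dd t}=u_t(\eta_t(x)),\qquad\eta_0(x)=x.
\end{equation}
The initial datum is a weakly continuous curve of probability measures,
\begin{equation}\label{EulIC}
\rho_r=\bar\rho_r,\qquad\operatorname{supp}\bar\rho_r\subset B_R\qquad\mbox{for }r\in[-\tau,0],
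\end{equation}
where $B_R$ is the closed ball of radius $R>0$ centered at the origin.

The system \eqref{Eul1}--\eqref{Eul2} is the mean-field version, cf.\ \cite{CPP}, of the delayed Hegselmann-Krause system
\begin{equation}\label{HK}
\dot x_i(t)=\sum_{j\neq i}a_{ij}(t)\big(x_j(t-\tau)-x_i(t)\big),\qquad i=1,\dots,N,
\end{equation}
with $a_{ij}(t)$ proportional to $\psi(x_j(t-\tau)-x_i(t))$. If $\tau=0$ and $\Theta\equiv1$, the interactions are symmetric and the variance decreases at the rate $\iint\psi(x-y)|x-y|^2\dd\rho_t\dd\rho_t$. Identities of this kind underlie the convergence results for continuum populations in \cite{BHT,CFT,CF,HO}. Finite undelayed systems with non-symmetric weights are treated in \cite{HT,JM}.

For $\tau>0$, the existing theory of \eqref{Eul1}--\eqref{Eul2} and \eqref{HK} deals with \emph{strictly positive} influence functions. Consensus was proved for small delays in \cite{CPP} and for arbitrary delays in \cite{H1,H2,CP}. The recent paper \cite{CHP} also assumes positivity, and points out that clustering takes place in general without it. In all these works a positive lower bound on $\psi$ forces the diameter of the group to contract. Under bounded confidence there is no such bound. The variance identity is lost as well, since agent $i$ may hear agent $j$ while $j$ does not hear $i$.

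The closest result that does not require uniform connectivity is due to Proskurnikov and Calafiore \cite{PC}. They prove convergence of finite delayed systems if the integrals of $a_{ij}$ and $a_{ji}$ over a suitable sequence of time intervals are bounded and comparable. This property is not known a priori for \eqref{HK}, and their theorem does not cover continuum populations. To our knowledge, it has remained open whether the solutions of \eqref{Eul1}--\eqref{Eul2} converge under bounded confidence.

\begin{definition}\label{def:sol}
A solution of \eqref{Eul1}--\eqref{Eul2} with the datum \eqref{EulIC} is a weakly continuous curve of probability measures $(\rho_t)_{t\geq-\tau}$ that satisfies \eqref{EulIC} and $\rho_t=(\eta_t)_\#\rho_0$ for $t\geq0$, with $\eta_t$ given by \eqref{Eul2}--\eqref{flow}. A probability measure is called \emph{clustered} if it has the form $\sum_{k=1}^nm_k\delta_{p_k}$ with $m_k>0$ and $\psi(p_k-p_l)=0$ for $k\neq l$.
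\end{definition}

Our goal is to show that every solution converges to a clustered measure, whatever the delay, and to do so by an estimate that is uniform in the population. The starting point is the approach of Choi and Haskovec \cite{CH} to the delayed hydrodynamic Cucker-Smale model. In Lagrangian variables, each agent relaxes towards a convex combination of past states, and a Lyapunov functional with an integral over the delay interval accounts for the information in transit. In \cite{CH} this is applied to the velocity diameter. Here the diameter need not tend to zero, so we carry out the accounting agent by agent, for the functional
\[
\int_{\R^d}e^{\lambda|x|^2}\dd\rho_t(x)\qquad\mbox{with }\lambda\mbox{ large}.
\]
The main point is that all errors caused by the delay and the normalization become small, relative to the dissipation of this functional, as $\lambda\to\infty$. Exponentiating a convex weight to absorb errors is a familiar device in Carleman estimates. For finite undelayed systems, the geometric weights attached to the ordered agents in \cite{HT} play a related role. Our passage from finite dissipation to convergence by test functions follows the idea of \cite{CFT,CF}.

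Section \ref{sec:main} introduces the Lagrangian system and states the results. In Section \ref{sec:balance} we construct its solutions and prove a balance inequality for the weights. The dissipation estimate is derived in Section \ref{sec:diss}, and the convergence to clusters in Section \ref{sec:clusters}. Section \ref{sec:Euler} returns to the Eulerian system, and Section \ref{sec:osc} gives an oscillating solution for time-dependent delays.

\section{Lagrangian formulation and main results}\label{sec:main}
For $t\geq\tau$ we may insert $\rho_{t-\tau}=(\eta_{t-\tau})_\#\rho_0$ into \eqref{Eul2}, which turns \eqref{flow} into a closed equation for $\eta_t$. We study this equation in a more general form. The agents are labeled by the points of a probability space $(\Omega,\mu)$. Agent $a$ hears agent $b$ with the delay $\tau_{ab}$, through a link of strength $w_{ab}$. We set
\[
h_t(a,b):=\eta_{t-\tau_{ab}}(b)-\eta_t(a),\qquad M_t(a):=\int_\Omega w_{ab}\,\psi(h_t(a,b))\dd\mu(b),
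\]
and consider the system
\begin{equation}\label{Lagr}
\frac{\dd\eta_t(a)}{\dd t}=\int_\Omega\kappa_t(a,b)\,h_t(a,b)\dd\mu(b),\qquad
\kappa_t(a,b):=\frac{w_{ab}\,\psi(h_t(a,b))}{\Theta(M_t(a))}.
\end{equation}
The initial datum is measurable in $a$, continuous in $r$, and satisfies
\begin{equation}\label{LagrIC}
|\eta_r(a)|\leq R\qquad\mbox{for }r\in[-\tau,0],\ a\in\Omega.
\end{equation}
Solutions are required to be measurable in $a$, continuously differentiable in $t\geq0$, and bounded on $[0,T]\times\Omega$ for every $T$.

\begin{assumption}\label{ass:tau}
The functions $\tau_{ab}\in[0,\tau]$ and $w_{ab}=w_{ba}\in[0,1]$ are measurable on $\Omega\times\Omega$, and at least one of the following holds:
\begin{itemize}
\item[(a)] $\Theta$ is constant;
\item[(b)] $w\equiv1$ and $\tau_{ab}\leq\tau_{ac}+\tau_{cb}$ for all $a,b,c\in\Omega$.
\end{itemize}
\end{assumption}

The delays need not be symmetric. The inequality in (b) says that a direct message is never slower than a relayed one. It holds for a constant delay, and also if $\tau_{aa}=0$ and $\tau_{ab}=\tau$ for $a\neq b$, which gives \eqref{HK} when $\mu$ is uniform on $N$ points. It further holds if $\tau_{ab}$ depends only on $b$. This covers distributed delays, by making the delay a part of the label.

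We define the dissipation and its undelayed counterpart by
\begin{align*}
\D(t)&:=\iint\kappa_t(a,b)\,|h_t(a,b)|^2\dd\mu(a)\dd\mu(b),\\
\D_0(t)&:=\iint w_{ab}\,\psi(\eta_t(b)-\eta_t(a))\,|\eta_t(b)-\eta_t(a)|^2\dd\mu(a)\dd\mu(b).
\end{align*}
The first result replaces the variance identity.

\begin{theorem}\label{thm:diss}
Under Assumptions \ref{ass:psi} and \ref{ass:tau}, the system \eqref{Lagr}--\eqref{LagrIC} has a unique global solution. It takes values in $B_R$ and satisfies
\begin{equation}\label{diss}
\int_0^\infty\big(\D(t)+\D_0(t)\big)\dd t\leq C,
\end{equation}
where $C$ depends only on $R$, $\tau$, $L$ and $\Theta$. In particular, $C$ is independent of the population $(\Omega,\mu)$, the network $w$ and the dimension $d$.
\end{theorem}

\begin{remark}
Let $w\equiv1$ and $\rho_t:=(\eta_t)_\#\mu$. Then $\D_0(t)$ is a weakly continuous functional of $\rho_t$ that vanishes exactly on the clustered measures. By compactness, \eqref{diss} bounds the total time that $\rho_t$ spends at Wasserstein distance at least $\eps$ from the set of clustered measures. The bound depends on $\eps$, $R$, $\tau$, $\psi$ and $\Theta$, but not on the number of agents.
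\end{remark}

The estimate \eqref{diss} is quadratic in $h_t$, so by itself it does not prevent a cluster from drifting forever. The second result excludes this.

\begin{theorem}\label{thm:clusters}
Let $\eta_t$ be the solution from Theorem \ref{thm:diss}.
\begin{itemize}
\item[(i)] If $w\equiv1$, there are finitely many points $p_1,\dots,p_n\in B_R$, with $\psi(p_k-p_l)=0$ for $k\neq l$, such that for $\mu$-almost every $a$ the opinion $\eta_t(a)$ converges to one of them as $t\to\infty$.
\item[(ii)] If $\Omega$ consists of finitely many points of positive measure, then $p(a):=\lim_{t\to\infty}\eta_t(a)$ exists for every $a$, and $w_{ab}\,\psi(p(b)-p(a))=0$ whenever $p(a)\neq p(b)$.
\end{itemize}
\end{theorem}

In Eulerian variables this answers the question raised in the Introduction.

\begin{theorem}\label{thm:Euler}
Let Assumption \ref{ass:psi} hold and let $\tau>0$ be arbitrary. For every datum \eqref{EulIC} the system \eqref{Eul1}--\eqref{Eul2} has a unique global solution, and
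\[
\int_0^\infty\iint\psi(x-y)|x-y|^2\dd\rho_t(x)\dd\rho_t(y)\dd t\leq C(R,\tau,L,\Theta).
\]
As $t\to\infty$, the measure $\rho_t$ converges to a clustered measure in every Wasserstein distance of finite order.
\end{theorem}

For positive $\psi$, consensus persists under bounded time-dependent delays \cite{CP,PC}. Our last result shows that bounded confidence is different in this respect.

\begin{theorem}\label{thm:osc}
Let $d=1$, $\Theta\equiv1$, $w\equiv1$, and let $\mu$ be uniform on four points. Suppose that $\psi$ satisfies Assumption \ref{ass:psi} and is positive exactly on $(-1,1)$. Then there are bounded, piecewise linear delays $\tau_{ab}(t)$, with $\tau_{aa}=0$, for which \eqref{Lagr} has a nonconstant periodic solution, continuous and piecewise $\mathcal C^1$ in time.
\end{theorem}

\begin{remark}
The delays in Theorem \ref{thm:osc} are discontinuous. We do not treat delays that vary regularly in time, influence functions that vanish less than quadratically at the edge of their support (such as the indicator function used in \cite{HK}), or the limit $\alpha\to0$ in the normalization.
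\end{remark}

\begin{convention}
We put $K:=1/\Theta(0)$. The letter $C$ stands for constants that depend only on $R$, $\tau$, $L$ and $\Theta$, and may change from line to line. Integrals with respect to $\mu$ are over $\Omega$ unless indicated otherwise.
\end{convention}

\section{Existence of solutions and balance of the weights}\label{sec:balance}
Assumptions \ref{ass:psi} and \ref{ass:tau} are in force in this and the next two sections. They imply
\begin{equation}\label{kappa}
\frac{w_{ab}\,\psi(h_t(a,b))}{\Theta(1)}\leq\kappa_t(a,b)\leq Kw_{ab}\,\psi(h_t(a,b))\leq K
\end{equation}
and
\begin{equation}\label{sqrt}
\psi(h)\leq2\psi(h')+2L^2|h-h'|^2\qquad\mbox{for }h,h'\in\R^d.
\end{equation}
The first lemma rests on the convex combination structure, as does the velocity bound in \cite{CH}.

\begin{lemma}\label{lem:exist}
The system \eqref{Lagr}--\eqref{LagrIC} has a unique global solution, and $|\eta_t(a)|\leq R$ for all $t$ and $a$.
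\end{lemma}

\begin{proof}
The right-hand side of \eqref{Lagr} is Lipschitz continuous on bounded sets with respect to the supremum norm in time and label. Picard iteration therefore gives a unique solution on a time interval whose length is controlled by the bound on the datum. It remains to show that this bound is preserved.

Let the solution exist on $[0,T]$, and let $R'\geq R$ be an upper bound for $|\eta|$ on $[-\tau,T]\times\Omega$, chosen as small as possible. By Duhamel's formula, $\eta_t(a)$ is an average of $\eta_0(a)$ and of values $\eta_r(b)$ with $r\leq t$. The weight of $\eta_0(a)$ is
\[
\exp\Big(-\int_0^t\!\int\kappa_r(a,b)\dd\mu(b)\dd r\Big)\geq e^{-KT}.
\]
Hence $R'\leq e^{-KT}R+(1-e^{-KT})R'$, that is, $R'=R$.
\end{proof}

By \eqref{kappa} and the Cauchy-Schwarz inequality, we have for $0\leq t_1\leq t_2$
\begin{equation}\label{disp}
|\eta_{t_2}(a)-\eta_{t_1}(a)|^2\leq K(t_2-t_1)\int_{t_1}^{t_2}\!\int\kappa_r(a,b)|h_r(a,b)|^2\dd\mu(b)\dd r.
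\end{equation}
For $t\geq2\tau$ we introduce the recent displacement of agent $a$,
\[
\delta_t(a):=\max_{r\in[t-2\tau,t]}|\eta_t(a)-\eta_r(a)|,
\]
for which \eqref{disp} gives
\begin{equation}\label{delta}
\int\delta_t(a)^2\dd\mu(a)\leq2K\tau\int_{t-2\tau}^t\D(r)\dd r.
\end{equation}

It is convenient to compare $\psi$ with a function that is constant near the origin. Let $\gamma:=1/(4L)$, so that $\psi\geq1/2$ on $B_\gamma$, and let $\chi$ be the indicator function of $B_\gamma$. Along the solution of \eqref{Lagr} we define
\[
\wM_t(a):=\int w_{ab}\,\chi(h_t(a,b))\dd\mu(b),\qquad
\wk_t(a,b):=\frac{w_{ab}\,\chi(h_t(a,b))}{\Theta(\wM_t(a))}.
\]
Note that $\wk_t\leq K$ and $\wk_t\leq C\kappa_t$.

\begin{lemma}\label{lem:replace}
Fix $t\geq0$ and $a\in\Omega$, and regard $\kappa=\kappa_t(a,\cdot)$, $\wk=\wk_t(a,\cdot)$ and $h=h_t(a,\cdot)$ as functions on $\Omega$. For every measurable $\phi\geq0$,
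\[
\int|\kappa-\wk|\,\phi\dd\mu\leq C\Big(\int\kappa|h|^2\dd\mu\Big)^{1/2}\Big(\int\kappa\,\phi^2\dd\mu\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We have $|\psi(h)-\chi(h)|\leq4L\psi(h)|h|$. For $|h|\leq\gamma$ this follows from $1-\psi(h)\leq2L|h|$ and $\psi(h)\geq1/2$, and for $|h|>\gamma$ from $4L|h|>1$. Consequently $|M_t(a)-\wM_t(a)|\leq CU$ with $U:=\int\kappa|h|\dd\mu$. Since $1/\Theta$ is Lipschitz continuous and $\chi\leq2\psi$, we obtain $|\kappa-\wk|\leq C\kappa\,(|h|+U)$. The claim follows from the Cauchy-Schwarz inequality, because $\int\kappa\dd\mu\leq K$ and $U^2\leq K\int\kappa|h|^2\dd\mu$.
\end{proof}

The opinion held by $b$ at time $t$ reaches $a$ at time $t+\tau_{ab}$. The next lemma is our substitute for symmetry. Up to quadratic errors, the total weight that this opinion will receive does not exceed the total weight that $b$ gives to the others at time $t$. We write
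\[
E_t(a,b):=\kappa_t(a,b)|h_t(a,b)|^2+\delta_t(a)^2.
\]

\begin{lemma}\label{lem:balance}
Let $t\geq2\tau$ and $b\in\Omega$, and put $t_a:=t+\tau_{ab}$. For every measurable $A\subset\Omega$,
\[
\int_A\wk_{t_a}(a,b)\dd\mu(a)-\int_\Omega\wk_t(b,c)\dd\mu(c)\leq C\int_AE_{t_a}(a,b)\dd\mu(a).
\]
\end{lemma}

\begin{proof}
Observe that $h_{t_a}(a,b)=\eta_t(b)-\eta_{t_a}(a)$, and set
\[
A_0:=\big\{a\in A:\ |h_{t_a}(a,b)|\leq\gamma/4,\ \delta_{t_a}(a)\leq\gamma/4\big\},\qquad m:=\int_{A_0}w_{ab}\dd\mu(a).
\]
For $a\in A\setminus A_0$, the bounds $\wk\leq C\kappa$ and $\wk\leq K$ give $\wk_{t_a}(a,b)\leq CE_{t_a}(a,b)$. It is thus enough to prove
\begin{equation}\label{sandwich}
\int_{A_0}\wk_{t_a}(a,b)\dd\mu(a)\leq\frac m{\Theta(m)}\leq\int_\Omega\wk_t(b,c)\dd\mu(c).
\end{equation}
Since $t_c-2\tau\leq t-\tau$, the definition of $A_0$ implies
\begin{equation}\label{near}
|\eta_r(c)-\eta_t(b)|\leq\gamma/2\qquad\mbox{for }c\in A_0,\ r\in[t-\tau,t_c].
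\end{equation}
Taking $r=t-\tau_{bc}$ and using the symmetry of $w$, we find $\wM_t(b)\geq m$. The right-hand side of \eqref{sandwich} equals $\wM_t(b)/\Theta(\wM_t(b))$, so the second inequality follows from Assumption \ref{ass:psi}.

The first inequality is clear in case (a) of Assumption \ref{ass:tau}. In case (b), let $a,c\in A_0$. The time $r=t_a-\tau_{ac}$ lies in $[t-\tau,t_c]$, because $\tau_{ab}-\tau_{ac}\leq\tau_{cb}$. By \eqref{near}, $|h_{t_a}(a,c)|\leq\gamma/2+\gamma/4$. Hence $\wM_{t_a}(a)\geq\mu(A_0)=m$, and $\wk_{t_a}(a,b)\leq1/\Theta(m)$ for all $a\in A_0$.
\end{proof}

\section{Dissipation estimate - proof of Theorem \ref{thm:diss}}\label{sec:diss}
Fix $T>3\tau$ and a parameter $\lambda\geq1$, to be chosen at the end. The constants $C$ do not depend on $T$, on $\lambda$, or on the parameters $\sigma$ and $S$ introduced below. We define the \emph{level} of an agent and the corresponding weight by
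\[
\ell_t(a):=\lambda|\eta_t(a)|^2,\qquad g_t(a):=e^{\ell_t(a)},\qquad\mbox{so that }1\leq g_t(a)\leq G:=e^{\lambda R^2},
\]
and we set
\[
s_t(a,b):=\ell_{t-\tau_{ab}}(b)-\ell_t(a),\qquad q_t(a,b):=\lambda|h_t(a,b)|^2.
\]
The identity $2x\cdot(y-x)=|y|^2-|x|^2-|y-x|^2$ yields
\begin{equation}\label{level}
\frac{\dd\ell_t(a)}{\dd t}=\int\kappa_t(a,b)\big(s_t(a,b)-q_t(a,b)\big)\dd\mu(b).
\end{equation}
On $[0,T]\times\Omega\times\Omega$ we use the measure
\[
\dd\nu:=g_t(a)\,\kappa_t(a,b)\dd t\dd\mu(a)\dd\mu(b).
\]
With $\omega(s):=\min\{s^2,|s|\}$, we introduce the finite quantities
\[
P:=\int\big(\omega(s)+q\big)\dd\nu,\qquad
Y:=\int e^s\,\one_{\{s\geq4\}}\dd\nu,\qquad
Z:=\int_{2\tau}^T\!\int g_t(a)\,\delta_t(a)^2\dd\mu(a)\dd t.
\]
Here $P$ is the weighted dissipation, $Y$ measures the attraction towards much higher levels, and $Z$ measures the displacements. We write $P=\int_0^T\!\int P_t(a)\dd\mu(a)\dd t$, where
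\[
P_t(a):=g_t(a)\int\kappa_t(a,b)\big(\omega(s_t(a,b))+q_t(a,b)\big)\dd\mu(b).
\]

We first control $Y$. If a low agent hears a high one, then either the latter has moved in the meantime, or it hears the former a little later. Both events contribute to $P$.

\begin{lemma}\label{lem:Y}
We have $Y\leq C(P+G)$.
\end{lemma}

\begin{proof}
Put $t^-:=t-\tau_{ab}$ and $t^+:=t+\tau_{ba}$. Then $Y$ is the integral of $\kappa_t(a,b)\,g_{t^-}(b)$ over the set where $s_t(a,b)\geq4$. The times $t\notin[\tau,T-\tau]$ contribute at most $2\tau KG$. For $t\in[\tau,T-\tau]$ and $s_t(a,b)\geq4$ we claim that
\begin{equation}\label{claimY}
\kappa_t(a,b)\,g_{t^-}(b)\leq Cg_{t^+}(b)\,\kappa_{t^+}(b,a)\,\omega(s_{t^+}(b,a))+C\int_{t-\tau}^{t+\tau}P_r(b)\dd r.
\end{equation}
For fixed $a$ and $b$, the map $t\mapsto t^+$ is a translation of $[\tau,T-\tau]$ into $[0,T]$. The integral of the right-hand side over $t$, $a$ and $b$ is therefore at most $CP$, and the lemma follows from \eqref{claimY}.

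\emph{Case 1: $|\ell_r(b)-\ell_{t^-}(b)|\leq1$ for all $r\in[t^-,t^+]$.} Then $g_{t^-}(b)\leq e\,g_r(b)$ on this interval. Moreover,
\[
s_{t^+}(b,a)=\ell_t(a)-\ell_{t^+}(b)\leq-s_t(a,b)+1\leq-3,
\]
so that $\omega(s_{t^+}(b,a))\geq1$. The vectors $h_t(a,b)$ and $-h_{t^+}(b,a)$ differ by $\eta_{t^-}(b)-\eta_{t^+}(b)$. Since $\psi$ is even and $w$ is symmetric, \eqref{kappa} and \eqref{sqrt} give
\[
\kappa_t(a,b)\leq C\kappa_{t^+}(b,a)+C|\eta_{t^+}(b)-\eta_{t^-}(b)|^2.
\]
We multiply by $g_{t^-}(b)$ and apply \eqref{disp} together with $|h|^2\leq q$. This proves \eqref{claimY}.

\emph{Case 2: Case 1 fails.} Let $r_1\in(t^-,t^+]$ be the first time at which $|\ell_{r_1}(b)-\ell_{t^-}(b)|=1$. For $0<\theta\leq1$ we have $|s|\leq\theta+\omega(s)/\theta$. Using \eqref{level} and $g_{t^-}(b)\leq e\,g_r(b)$ on $[t^-,r_1]$, we obtain
\[
1\leq2\tau K\theta+\frac e{\theta\,g_{t^-}(b)}\int_{t^-}^{r_1}P_r(b)\dd r.
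\]
The choice $\theta=1/(1+4\tau K)$ gives $g_{t^-}(b)\leq C\int_{t-\tau}^{t+\tau}P_r(b)\dd r$, which implies \eqref{claimY} because $\kappa_t\leq K$.
\end{proof}

Next we show that $Z$ is small compared with $P$ and $Y$. The difficulty is that an agent may have risen quickly, so that its present weight greatly exceeds the weight it had while moving. This can only happen if it was attracted by agents at a still higher level.

\begin{lemma}\label{lem:Z}
Let $\sigma\geq4$ and $\Lambda:=e^{2K\tau}(\sigma+1)$. Then
\[
Z\leq C\big(e^\Lambda\lambda^{-1}P+e^{-\sigma}Y\big).
\]
\end{lemma}

\begin{proof}
Fix $t\in[2\tau,T]$ and $a\in\Omega$. If $\ell_r(a)\geq\ell_t(a)-\Lambda$ for all $r\in[t-2\tau,t]$, then \eqref{disp} gives
\begin{equation}\label{Z1}
g_t(a)\,\delta_t(a)^2\leq2K\tau\,e^\Lambda\lambda^{-1}\int_{t-2\tau}^tP_r(a)\dd r.
\end{equation}
Otherwise, pick $r_1\in[t-2\tau,t)$ with $\ell_{r_1}(a)<\ell_t(a)-\Lambda$, and let $r_2\leq t$ be the first time after $r_1$ at which $\ell_{r_2}(a)=\ell_t(a)$. For $r\in[r_1,r_2]$ we set
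\[
z(r):=\ell_t(a)+\sigma-\ell_r(a)\geq\sigma,\qquad j_r(b):=\ell_{r-\tau_{ab}}(b)-\ell_t(a)-\sigma,
\]
so that $s_r(a,b)=z(r)+j_r(b)$. By \eqref{level},
\[
-\dot z(r)\leq Kz(r)+F(r),\qquad F(r):=\int\kappa_r(a,b)\,(j_r(b))_+\dd\mu(b).
\]
Multiplying by $e^{K(r-r_1)}$ and integrating, we find
\[
\Lambda<z(r_1)\leq e^{2K\tau}\Big(\sigma+\int_{r_1}^{r_2}F(r)\dd r\Big).
\]
Hence $\int_{r_1}^{r_2}F\dd r\geq1$. Wherever $j_r(b)>0$, we have $s_r(a,b)\geq\sigma\geq4$ and
\[
j_r(b)\leq e^{j_r(b)}=e^{-\sigma}\,\frac{g_r(a)\,e^{s_r(a,b)}}{g_t(a)}.
\]
Since $\delta_t(a)\leq2R$, we conclude that
\begin{equation}\label{Z2}
g_t(a)\,\delta_t(a)^2\leq4R^2e^{-\sigma}\int_{t-2\tau}^t\!\int g_r(a)\,\kappa_r(a,b)\,e^{s_r(a,b)}\,\one_{\{s_r(a,b)\geq4\}}\dd\mu(b)\dd r.
\end{equation}
Thus one of \eqref{Z1} and \eqref{Z2} holds for each $(t,a)$. It remains to integrate the sum of their right-hand sides.
\end{proof}

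The last ingredient concerns a term that would vanish, without the cutoff, in a symmetric undelayed system.

\begin{lemma}\label{lem:I}
For $S\geq4$,
\[
I:=\int\big(e^s\,\one_{\{s\leq S\}}-1\big)\dd\nu\leq Ce^S\big(\lambda^{-1/2}P+Z\big)+CG.
\]
\end{lemma}

\begin{proof}
Let $\widetilde I$ be the same integral with $\wk$ in place of $\kappa$. Considering $|s|\leq1$ and $|s|>1$ separately, we see that $|e^s\one_{\{s\leq S\}}-1|\leq e^S\sqrt{\omega(s)}$. Lemma \ref{lem:replace}, with $\phi=\sqrt{\omega(s_t(a,\cdot))}$ and $|h|^2=q/\lambda$, then yields
\[
|I-\widetilde I|\leq Ce^S\lambda^{-1/2}P.
\]
Since $g_t(a)\,e^{s_t(a,b)}=g_{t-\tau_{ab}}(b)$, we have
\begin{align*}
\widetilde I={}&\iint\int_0^T\wk_t(a,b)\,g_{t-\tau_{ab}}(b)\,\one_{\{s_t(a,b)\leq S\}}\dd t\dd\mu(a)\dd\mu(b)\\
&-\int_0^T\!\iint\wk_t(b,c)\,g_t(b)\dd\mu(c)\dd\mu(b)\dd t.
\end{align*}
In the first integral we replace $t$ by $t_a=t+\tau_{ab}$. The new time interval consists of $[2\tau,T-\tau]$ and a set of length $3\tau$. With $A=A(t,b):=\{a:s_{t_a}(a,b)\leq S\}$, it follows that
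\[
\widetilde I\leq3\tau KG+\int_{2\tau}^{T-\tau}\!\int g_t(b)\Big(\int_A\wk_{t_a}(a,b)\dd\mu(a)-\int\wk_t(b,c)\dd\mu(c)\Big)\dd\mu(b)\dd t.
\]
For $a\in A$ we have $g_t(b)\leq e^Sg_{t_a}(a)$. We apply Lemma \ref{lem:balance} and then undo the shift in time:
\[
\widetilde I\leq3\tau KG+Ce^S\int_{2\tau}^T\!\iint g_t(a)\,E_t(a,b)\dd\mu(a)\dd\mu(b)\dd t\leq3\tau KG+Ce^S\big(\lambda^{-1}P+Z\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diss}]
In view of Lemma \ref{lem:exist}, only \eqref{diss} has to be proved. For $S\geq4$ and all $s\in\R$,
\begin{equation}\label{elem}
s\leq\big(e^s\,\one_{\{s\leq S\}}-1\big)-\tfrac13\,\omega(s)+2Se^{-S}e^s\,\one_{\{s\geq4\}}.
\end{equation}
For $s\leq S$ this follows from $e^s-1-s\geq\omega(s)/e$. The latter holds on $[-1,1]$ because $(e^s-1-s)/s^2$ is increasing, and extends to $|s|\geq1$ by convexity. For $s>S$, \eqref{elem} follows from $1+\frac43s\leq2s\leq2Se^{s-S}$.

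By \eqref{level} and \eqref{elem},
\[
-G\leq\int g_T\dd\mu-\int g_0\dd\mu=\int(s-q)\dd\nu\leq I-\tfrac13P+2Se^{-S}Y.
\]
Inserting Lemmas \ref{lem:Y}, \ref{lem:Z} and \ref{lem:I}, we arrive at
\[
P\leq C_0\Big[Se^{-S}+e^{S-\sigma}+e^S\big(\lambda^{-1/2}+e^\Lambda\lambda^{-1}\big)\Big](P+G)+C_0G,
\]
with $C_0$ depending only on $R$, $\tau$, $L$ and $\Theta$. We choose first $S$, then $\sigma$ (which fixes $\Lambda$), and finally $\lambda$, each so large that the corresponding term in the bracket is at most $1/(6C_0)$. Since $P$ is finite, we get $P\leq(1+2C_0)G$. As $\lambda\geq1$ and $g\geq1$,
\[
\int_0^T\D(t)\dd t\leq P\leq(1+2C_0)\,e^{\lambda R^2}.
\]
Neither $C_0$ nor $\lambda$ depends on $T$, so we may let $T\to\infty$.

Finally, $h\mapsto\sqrt{\psi(h)}\,|h|$ is Lipschitz continuous on $B_{2R}$ with constant $1+2RL$, and $\eta_t(b)-\eta_t(a)$ differs from $h_t(a,b)$ by at most $\delta_t(b)$. Therefore
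\[
\D_0(t)\leq C\D(t)+C\int\delta_t(b)^2\dd\mu(b)\qquad\mbox{for }t\geq2\tau.
\]
Together with \eqref{delta} and the bound $\D_0\leq4R^2$ on $[0,2\tau]$, this gives \eqref{diss}.
\end{proof}

\section{Large time behavior - proof of Theorem \ref{thm:clusters}}\label{sec:clusters}
Let $\rho_t:=(\eta_t)_\#\mu$. These measures are supported in $B_R$, so every sequence of times tending to infinity has a subsequence along which they converge weakly. We call any such limit a \emph{limit point}. From \eqref{diss} and \eqref{delta} we obtain
\begin{equation}\label{limits}
\Delta(t):=\int\delta_t(a)\dd\mu(a)\to0,\qquad\D_0(t)\to0\qquad\mbox{as }t\to\infty.
\end{equation}
For the second limit we used that $\D_0$ is integrable and Lipschitz continuous, since $|\dot\eta_t|\leq2KR$.

To rule out a drift, we add to $\rho_t$ the opinions that have been sent but not yet received. This is the analogue of the memory term in the Lyapunov functional of \cite{CH}. For $t\geq2\tau$, we define a measure $\pi_t$ on $B_R$ by
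\begin{equation}\label{pi}
\int f\dd\pi_t:=\int f\dd\rho_t+\iint\int_{t-\tau_{ab}}^t\wk_{r+\tau_{ab}}(a,b)\,f(\eta_r(b))\dd r\dd\mu(a)\dd\mu(b).
\end{equation}

\begin{lemma}\label{lem:pi}
As $t\to\infty$, the measures $\pi_t$ converge weakly to a measure $\pi_\infty$. Every limit point $\rho_*$ of $\rho_t$ satisfies
\begin{equation}\label{compare}
\rho_*\leq\pi_\infty\leq(1+K\tau)\rho_*.
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in\mathcal C^2(\R^d)$ be nonnegative. In this proof the constants may depend on $f$. By Taylor's formula and Lemma \ref{lem:replace} with $\phi=|h|$,
\begin{align*}
\frac{\dd}{\dd t}\int f\dd\rho_t&=\iint\kappa_t(a,b)\,\nabla f(\eta_t(a))\cdot h_t(a,b)\dd\mu(a)\dd\mu(b)\\
&=\iint\wk_t(a,b)\big(f(\eta_{t-\tau_{ab}}(b))-f(\eta_t(a))\big)\dd\mu(a)\dd\mu(b)+O(\D(t)).
\end{align*}
The last term in \eqref{pi} is Lipschitz continuous in $t$, and its derivative is almost everywhere equal to
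\[
\iint\Big(\wk_{t+\tau_{ab}}(a,b)\,f(\eta_t(b))-\wk_t(a,b)\,f(\eta_{t-\tau_{ab}}(b))\Big)\dd\mu(a)\dd\mu(b).
\]
In the sum, the delayed values of $f$ cancel. Lemma \ref{lem:balance} with $A=\Omega$ gives
\begin{align*}
\frac{\dd}{\dd t}\int f\dd\pi_t&=\int f(\eta_t(b))\Big(\int\wk_{t+\tau_{ab}}(a,b)\dd\mu(a)-\int\wk_t(b,c)\dd\mu(c)\Big)\dd\mu(b)+O(\D(t))\\
&\leq C\iint E_{t+\tau_{ab}}(a,b)\dd\mu(a)\dd\mu(b)+C\D(t).
\end{align*}
By Fubini's theorem, \eqref{diss} and \eqref{delta}, the right-hand side is integrable on $[2\tau,\infty)$. Being nonnegative, $\int f\dd\pi_t$ therefore has a limit. The masses of $\pi_t$ are at most $1+K\tau$, and the functions $f$ span a dense subspace of $\mathcal C(B_R)$, so $\pi_t$ converges weakly.

Moreover, \eqref{pi} and $0\leq\wk\leq K$ imply
\[
\int f\dd\rho_t\leq\int f\dd\pi_t\leq(1+K\tau)\int f\dd\rho_t+C\Delta(t).
\]
Passing to the limit with the help of \eqref{limits} proves \eqref{compare}.
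\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clusters}]
By \eqref{compare}, all limit points have the same support as $\pi_\infty$.

We begin with (ii). If $\Omega$ is finite, this common support is finite, and it contains every accumulation point of every trajectory $\eta_t(a)$. The accumulation points of a bounded continuous curve form a connected set, so each trajectory converges. The condition on the limits follows from $\D_0(t)\to0$.

We turn to (i). By \eqref{limits}, every limit point satisfies
\[
\iint\psi(x-y)|x-y|^2\dd\rho_*(x)\dd\rho_*(y)=0.
\]
Thus $\psi(x-y)=0$, and in particular $|x-y|>\gamma$, for any two distinct points of its support. It follows that $\operatorname{supp}\pi_\infty=\{p_1,\dots,p_n\}$ with $\psi(p_k-p_l)=0$ for $k\neq l$. By \eqref{compare}, there is an $m_*>0$ such that $\rho_*(\{p_k\})\geq m_*$ for all $k$ and all limit points $\rho_*$.

We claim that small balls around the points $p_k$ eventually trap the trajectories. Set
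\[
V[\rho](x):=\int\psi(y-x)(y-x)\dd\rho(y).
\]
Since $h\mapsto\psi(h)h$ is Lipschitz continuous on $B_{2R}$, we have, for all $a$ and $t\geq2\tau$,
\begin{equation}\label{field}
\big|\Theta(M_t(a))\,\dot\eta_t(a)-V[\rho_t](\eta_t(a))\big|\leq C\Delta(t).
\end{equation}
Fix $0<\eps\leq\min\{\gamma/3,\ m_*/(8RL^2)\}$, and let $x\in B_R$ satisfy $|x-p_k|=\eps$. Then $\psi(p_k-x)\geq1/2$, while $\psi(p_l-x)\leq L^2\eps^2$ for $l\neq k$. For every limit point,
\[
(x-p_k)\cdot V[\rho_*](x)\leq-\tfrac12m_*\eps^2+2RL^2\eps^3\leq-\tfrac14m_*\eps^2.
\]
Weak convergence of measures on $B_R$ implies uniform convergence of the fields $V$ on $B_R$. Arguing by contradiction along a subsequence, we conclude that
\[
(x-p_k)\cdot V[\rho_t](x)\leq-\tfrac18m_*\eps^2
\]
for all such $x$ and $k$ and all sufficiently large $t$. By \eqref{field} and \eqref{limits}, there is then a time $t_\eps$ such that, for every $a\in\Omega$ and every $k$,
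\[
\frac{\dd}{\dd t}|\eta_t(a)-p_k|^2<0\qquad\mbox{whenever }t\geq t_\eps\mbox{ and }|\eta_t(a)-p_k|=\eps.
\]
After the time $t_\eps$, no trajectory can leave any of the disjoint balls $p_k+B_\eps$. This proves the claim.

The $\rho_t$-measure of the union of these balls tends to one, since all limit points are supported in $\{p_1,\dots,p_n\}$. Hence almost every trajectory eventually stays in one of them. Letting $\eps\to0$ along a sequence completes the proof.
\end{proof}

\section{Clustering for the Eulerian system - proof of Theorem \ref{thm:Euler}}\label{sec:Euler}
We use the method of steps, as in \cite{CH}. For $t\in[0,\tau]$ the field \eqref{Eul2} is determined by the datum \eqref{EulIC}. It is continuous in $(t,x)$, and locally Lipschitz continuous in $x$ uniformly in $t$. Moreover, $x\cdot u_t(x)\leq0$ for $|x|\geq R$, because $x\cdot(y-x)\leq0$ for $y\in B_R$. The flow \eqref{flow} is therefore uniquely defined on $[0,\tau]$ and maps $B_R$ into itself. The curve $\rho_t:=(\eta_t)_\#\rho_0$ is weakly continuous and supported in $B_R$. Repeating the argument on $[\tau,2\tau]$, $[2\tau,3\tau],\dots$ gives a unique global solution in the sense of Definition \ref{def:sol}.

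Now take $\Omega=B_R$, $\mu=\rho_0$, $w\equiv1$ and $\tau_{ab}\equiv\tau$, so that Assumption \ref{ass:tau}(b) holds. For $t\geq\tau$ the flow solves \eqref{Lagr}, and its restriction to $[0,\tau]$ serves as the initial datum. After a shift in time, Theorem \ref{thm:diss} gives the asserted estimate on $[\tau,\infty)$. The interval $[0,\tau]$ contributes at most $4R^2\tau$.

By Theorem \ref{thm:clusters}(i), $\eta_t$ converges $\rho_0$-almost everywhere to a map $\eta_\infty$, and $\rho_\infty:=(\eta_\infty)_\#\rho_0$ is clustered. For $1\leq p<\infty$, dominated convergence gives
\[
W_p(\rho_t,\rho_\infty)^p\leq\int|\eta_t-\eta_\infty|^p\dd\rho_0\to0\qquad\mbox{as }t\to\infty,
\]
where $W_p$ is the Wasserstein distance of order $p$.\qed

\section{Oscillations in one dimension - proof of Theorem \ref{thm:osc}}\label{sec:osc}
Two agents will oscillate between two others, who stay at rest because they only receive messages sent from outside their range. Let $\Psi(z):=z\psi(z)$ and $\bar x:=\frac54-\eps$ with $0<\eps<\frac14$, and define
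\[
F(x):=\tfrac14\Big[\Psi\big(-\tfrac14-x\big)+\Psi(\bar x-x)+\Psi(-\bar x-x)\Big]\qquad\mbox{for }|x|\leq\tfrac14.
\]
For small $\eps$ we have $F<0$ on $[-\frac14,\frac14]$. Indeed, the first and third terms in the bracket are never positive.
\begin{itemize}
\item If $x\leq\frac14-\eps$, the second term vanishes. The first term is negative for $x>-\frac14$, and at $x=-\frac14$ the third one equals $\Psi(-1+\eps)<0$.
\item If $x>\frac14-\eps$, the second term is $O(\eps^2)$, while the first one is $\Psi(-\frac12)+O(\eps)$ with $\Psi(-\frac12)<0$.
\end{itemize}
Consequently, the solution of $\dot\xi=F(\xi)$ with $\xi(0)=\frac14$ decreases to $-\frac14$ in a finite time $T_0$. We extend it from $[0,T_0]$ to a continuous periodic function on $\R$ by $\xi(t+T_0)=-\xi(t)$, and set
\[
\eta_t(1)=\eta_t(2)=\xi(t),\qquad\eta_t(3)=\bar x,\qquad\eta_t(4)=-\bar x.
\]

The delays are chosen as follows. For $t\in[nT_0,(n+1)T_0)$, agents $1$ and $2$ hear each other's opinion from the time $(n-1)T_0$, which is $(-1)^{n-1}/4$. Agents $3$ and $4$ hear the opinions of agents $1$ and $2$ from the most recent zero of $\xi$. All other delays vanish. These delays are piecewise linear and bounded by $2T_0$.

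Since $\bar x>1$, agents $3$ and $4$ feel no force. For agents $1$ and $2$, equation \eqref{Lagr} reads $\dot\xi=F(\xi)$ if $n$ is even and, as $\Psi$ is odd, $\dot\xi=-F(-\xi)$ if $n$ is odd. Both hold by construction, so we have obtained a nonconstant periodic solution.\qed

\begin{thebibliography}{99}

\bibitem{BHT} V. D. Blondel, J. M. Hendrickx and J. N. Tsitsiklis, Continuous-time average-preserving opinion dynamics with opinion-dependent communications, \emph{SIAM J. Control Optim.} 48 (2010), 5214--5240.

\bibitem{CFT} C. Canuto, F. Fagnani and P. Tilli, An Eulerian approach to the analysis of Krause's consensus models, \emph{SIAM J. Control Optim.} 50 (2012), 243--265.

\bibitem{CH} Y.-P. Choi and J. Haskovec, Hydrodynamic Cucker-Smale model with normalized communication weights and time delay, arXiv preprint (2017); \emph{SIAM J. Math. Anal.} 51 (2019), 2660--2685.

\bibitem{CPP} Y.-P. Choi, A. Paolucci and C. Pignotti, Consensus of the Hegselmann-Krause opinion formation model with time delay, \emph{Math. Methods Appl. Sci.} 44 (2021), 4560--4579.

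\bibitem{CF} G. Como and F. Fagnani, Scaling limits for continuous opinion dynamics systems, \emph{Ann. Appl. Probab.} 21 (2011), 1537--1567.

\bibitem{CHP} E. Continelli, J. Haskovec and C. Pignotti, Consensus and flocking with transmission and reaction delays, arXiv:2604.18848 (2026).

\bibitem{CP} E. Continelli and C. Pignotti, Consensus for Hegselmann-Krause type models with time variable time delays, \emph{Math. Methods Appl. Sci.} 46 (2023), doi:10.1002/mma.9599.

\bibitem{H1} J. Haskovec, A simple proof of asymptotic consensus in the Hegselmann-Krause and Cucker-Smale models with normalization and delay, \emph{SIAM J. Appl. Dyn. Syst.} 20 (2021), 130--148.

\bibitem{H2} J. Haskovec, Direct proof of unconditional asymptotic consensus in the Hegselmann-Krause model with transmission-type delay, \emph{Bull. Lond. Math. Soc.} 53 (2021), 1312--1323.

\bibitem{HK} R. Hegselmann and U. Krause, Opinion dynamics and bounded confidence: models, analysis, and simulation, \emph{J. Artif. Soc. Soc. Simul.} 5 (2002), no. 3.

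\bibitem{HO} J. M. Hendrickx and A. Olshevsky, On symmetric continuum opinion dynamics, \emph{SIAM J. Control Optim.} 54 (2016); arXiv:1311.0355.

\bibitem{HT} J. M. Hendrickx and J. N. Tsitsiklis, Convergence of type-symmetric and cut-balanced consensus seeking systems, \emph{IEEE Trans. Automat. Control} 58 (2013), 214--218.

\bibitem{JM} P.-E. Jabin and S. Motsch, Clustering and asymptotic behavior in opinion formation, \emph{J. Differential Equations} 257 (2014), 4165--4187.

\bibitem{MT} S. Motsch and E. Tadmor, A new model for self-organized dynamics and its flocking behavior, \emph{J. Stat. Phys.} 144 (2011), 923--947.

\bibitem{PC} A. V. Proskurnikov and G. C. Calafiore, Delay robustness of consensus algorithms: beyond the uniform connectivity (extended version), arXiv:2105.07183.

\end{thebibliography}

\end{document}
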